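\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title[Blowing up inside the non-analyticity locus]{Blowing up inside the non-analyticity locus of an arc-analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bierstone and Milman proved that a subanalytic arc-analytic function becomes analytic after finite sequences of local blowings-up with smooth centers. We show that each center can be taken inside the set where the function, pulled back by the preceding blowings-up, fails to be analytic. This answers a question of Kurdyka and Parusi\'nski, who obtained such centers for solutions of polynomial equations with analytic coefficients. We also prove the global counterpart over compact sets: if global blowings-up make the function analytic at all, then global blowings-up with such centers do. As a consequence we characterize the compact non-analyticity loci of blow-analytic functions.
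\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $X$ is a real analytic manifold of dimension $n$, countable at infinity. Following Kurdyka \cite{K}, we say that $f:X\to\R$ is \emph{arc-analytic} when it is analytic along every analytic arc. It is \emph{subanalytic} when its graph is subanalytic in $X\times\R$. All our blowings-up have smooth, closed, nowhere dense centers. A \emph{local blowing-up} is a blowing-up of an open subset, followed by the inclusion. The basic structure theorem is due to Bierstone and Milman \cite[Theorem 1.4]{BM90}; see also \cite{P}.

\begin{thm}\label{bm}
If $f:X\to\R$ is subanalytic and arc-analytic, there are a locally finite family of maps $\pi_j:X_j\to X$ and compact sets $K_j\subset X_j$ such that $\bigcup\pi_j(K_j)=X$, each $\pi_j$ is a finite composite of local blowings-up, and each $f\circ\pi_j$ is analytic.
\end{thm}

Write $S(f)$ for the closed set of points at which $f$ is not analytic. Kurdyka and Parusi\'nski \cite[Theorem 3.1]{KP} proved that $S(f)$ is arc-symmetric: it contains every analytic arc of which it contains an open subarc. They also treated the case where $f$ satisfies a nontrivial equation
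\begin{equation}\label{poly}
g_0f^p+g_1f^{p-1}+\dots+g_p=0
\end{equation}
with $g_i$ analytic on $X$. In that case $f$ can be made analytic by global blowings-up whose centers lie in the successive non-analyticity loci \cite[Theorem 1.2]{KP}. In \cite[\S1.2]{KP} they leave open whether the centers in Theorem \ref{bm} can be chosen in this way when there is no equation \eqref{poly}. We show that they can.

Call a sequence $\sigma_1,\sigma_2,\dots$ of local or global blowings-up \emph{$f$-admissible} if, for each $i\ge0$, the center of $\sigma_{i+1}$ is contained in $S(f\circ\sigma_1\circ\dots\circ\sigma_i)$ and has normal crossings with the exceptional divisor of $\sigma_1\circ\dots\circ\sigma_i$.

\begin{thm}\label{local}
For every subanalytic arc-analytic function $f$, the maps $\pi_j$ of Theorem \ref{bm} can be taken to be composites of finite $f$-admissible sequences of local blowings-up.
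\end{thm}

\subsection{Global case}
In this paper $f$ is called \emph{blow-analytic} if every compact subset of $X$ has an open neighborhood $U$ and a finite composite $\pi:U'\to U$ of global blowings-up such that $f\circ\pi$ is analytic. This is the variant with smooth centers of Kuo's notion \cite{Kuo}. Such functions are subanalytic and arc-analytic. They include the arc-analytic solutions of \eqref{poly}, by \cite[Theorem 1.1]{BM90}, and also functions that satisfy no such equation \cite[Example 1.6]{KP}.

\begin{thm}\label{global}
Let $f:X\to\R$ be blow-analytic. Every compact subset of $X$ has an open neighborhood $U$ and a finite $f$-admissible sequence of global blowings-up of $U$, with composite $\pi$, such that $f\circ\pi$ is analytic. If $S(f)$ is compact we may take $U=X$.
\end{thm}

The hypothesis is obviously necessary. We do not discuss which subanalytic arc-analytic functions satisfy it. When $S(f)$ is not compact, we do not obtain a single locally finite sequence over the whole of $X$, as \cite{KP} does under \eqref{poly}: our construction involves choices, and we have not been able to patch them.

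\begin{cor}\label{loci}
For a compact set $S\subset X$ the following are equivalent.
\begin{enumerate}
\item $S=S(f)$ for some blow-analytic function $f$ on $X$.
\item There is a finite composite $\pi:X'\to X$ of blowings-up, with centers of codimension at least $2$, whose exceptional divisor has simple normal crossings and equals $\pi\inv(S)$.
\end{enumerate}
In this case $S$ is the zero set of a blow-analytic function that is analytic on $X\setminus S$.
\end{cor}

\begin{example}
Corollary \ref{loci} says more than arc-symmetry. Adamus \cite[Proposition 2.1]{A} constructs a compact arc-symmetric subanalytic set $Y\subset(S^1)^4$ of dimension $3$ that is not the zero set of a subanalytic arc-analytic function. Then $Y\times\{1\}\subset(S^1)^5$ is arc-symmetric of codimension $2$, but it is not the non-analyticity locus of a blow-analytic function.
\end{example}

\subsection{Method}
The proof in \cite{KP} desingularizes one analytic function, built from the discriminant of \eqref{poly}, and shows that each connected center either lies in the non-analyticity locus or avoids it. In general no such function is available, and a center may meet the locus in a proper subset. One can try to separate the two by extra blowings-up. These raise the multiplicities of exceptional divisors, so the usual proof of termination is lost.

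We prove instead a resolution theorem for marked ideals relative to $S(f)$, Theorem \ref{main}, by induction on the dimension of a maximal contact manifold $N$. Before the monomial stage begins, we use the inductive hypothesis to arrange that $f$ has a \emph{monomial denominator} along $N$ (Sections \ref{secden} and \ref{secmon}). From then on, $N\cap S(f)$ is a union of exceptional components, and remains so. What is left is a combinatorial problem, solved in Section \ref{secproof}.

The formalism of Section \ref{secmarked} and the scheme of order reduction come from Hironaka \cite{H77}, Villamayor \cite{V}, Bierstone and Milman \cite{BM97,BM08}, and W{\l}odarczyk \cite{W}. From \cite{KP} we use the arc-symmetry theorem.

\section{Denominators of an arc-analytic function.}\label{secden}

In this section $f:X\to\R$ is subanalytic and arc-analytic. Then $f$ is continuous, so its pull-backs by analytic maps are again subanalytic and arc-analytic, and $\dim S(f)\le n-2$; see \cite{BM90,P}. We need two more facts.
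\begin{itemize}
\item[(A)] If $M\subset X$ is a connected analytic submanifold, then either $M\subset S(f)$ or $M\cap S(f)$ is nowhere dense in $M$.
\item[(B)] Two arc-analytic functions on a ball that agree on a nonempty open subset are equal.
\end{itemize}
Both are proved by restricting to segments in a chart, using the arc-symmetry of $S(f)$ for (A).

\begin{defn}
Let $\tau:M\to X$ be an analytic map of manifolds and $q\in M$. A nonzero analytic germ $m$ at $q$ is a \emph{denominator of $f$ along $\tau$} if, in a chart of $X$ at $\tau(q)$, the function
$$(x,\zeta)\mapsto f\big(\tau(x)+m(x)\zeta\big)$$
is analytic at $(q,0)\in M\times\R^n$. When $\tau$ is the inclusion of a submanifold $N$, we speak of a denominator \emph{along $N$}.
\end{defn}

\begin{example}
For $f=x^3/(x^2+y^2)$ we have $f(x,xy)=x/(1+y^2)$. By Proposition \ref{embedded}(1) below, $x$ is a denominator along $\{y=0\}$ at the origin.
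\end{example}

\begin{rem}\label{pull}
Suppose $\tau=\sigma\circ\tau'$ with $\sigma$ analytic. Then $\sigma(\tau'+m\zeta)=\tau+m\,\eta(x,\zeta)$, with $\eta$ analytic and $\eta(x,0)=0$. Hence a denominator of $f$ along $\tau$ is a denominator of $f\circ\sigma$ along $\tau'$. In particular the definition does not depend on the chart. A nonzero multiple of a denominator is a denominator, and a denominator at $q$ is one at all nearby points.
\end{rem}

The first lemma is a case of Tougeron's implicit function theorem \cite[Ch.~III]{T}.

\begin{lem}\label{tougeron}
Let $\pi:X'\to X$ and $\lambda:M\to X'$ be analytic, with $\dim X'=n$. Suppose that $f\circ\pi$ is analytic at $\lambda(q)$ and that $\Delta=(\det d\pi)\circ\lambda$ is a nonzero germ at $q$. Then $\Delta^2$ is a denominator of $f$ along $\pi\circ\lambda$ at $q$.
\end{lem}

\begin{proof}
Let $A^*(x)$ be the adjugate of the matrix $d\pi(\lambda(x))$. Taylor's formula gives
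$$\pi(\lambda+\Delta A^*\theta)=\pi\circ\lambda+\Delta^2\big(\theta+Q(x,\theta)\big),$$
with $Q$ analytic and $Q=O(|\theta|^2)$. The equation $\theta+Q(x,\theta)=\zeta$ has an analytic solution $\theta(x,\zeta)$ with $\theta(x,0)=0$. So $f(\pi\circ\lambda+\Delta^2\zeta)=(f\circ\pi)(\lambda+\Delta A^*\theta(x,\zeta))$ is analytic at $(q,0)$.
\end{proof}

The next lemma is a version with denominators of \cite[Proposition 3.10]{KP}.

\begin{lem}\label{descent}
Let $\beta:B\to X$ be the blowing-up with center $N$, let $s:M\to\beta\inv(N)$ be analytic, and put $\tau=\beta\circ s$. Suppose that $q$ lies in the closure of $\tau\inv(X\setminus S(f))$. If $m$ is a denominator of $f\circ\beta$ along $s$ at $q$, then $m^2$ is a denominator of $f$ along $\tau$ at $q$.
\end{lem}

\begin{proof}
Choose coordinates $(u,t,z)$ on $X$ and $(u,t,w)$ on $B$, with $t$ a single variable, such that $N=\{t=0,z=0\}$ and $\beta(u,t,w)=(u,t,tw)$. Write $s=(u(x),0,w(x))$. By assumption
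$$G(x,\xi,t,\eta)=f\big(u(x)+m\xi,\ mt,\ mt\,w(x)+m^2t\eta\big)$$
is analytic at $(q,0)$. Expand $G=\sum G_{j\alpha}(x,\xi)t^j\eta^\alpha$ on a small complex polydisc, with $|G_{j\alpha}|\le C\rho^{-j-|\alpha|}$ and $0<\rho<1$.

There is a real point $x^0$ in the polydisc such that $f$ is analytic at $\tau(x^0)$. Near $(x^0,0)$, the function $G$ is an analytic function of $(x,\xi,t,t\eta)$. Hence for $|\alpha|>j$ the coefficient $G_{j\alpha}$ vanishes near $(x^0,0)$, and so identically. The series
$$F(x,\xi,t,z)=\sum_{|\alpha|\le j}G_{j\alpha}(x,\xi)\,t^{j-|\alpha|}z^\alpha$$
converges near $(q,0)$, since its coefficients of degree $j$ in $(t,z)$ are bounded by $C\rho^{-2j}$. The identity
$$F(x,\xi,t,z)=f\big(u(x)+m\xi,\ mt,\ mt\,w(x)+m^2z\big)$$
holds where $|z|<\varepsilon|t|$, for some $\varepsilon>0$. By (B) it holds near $(q,0)$. Substituting $(m\xi,\,mt,\,z-tw(x))$ for $(\xi,t,z)$ shows that $f(\tau(x)+m^2(\xi,t,z))$ is analytic at $(q,0)$.
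\end{proof}

\begin{prop}\label{embedded}
Let $(x,y)$ be coordinates centered at $p$, let $N=\{y=0\}$, and let $m(x)$ be a nonzero germ at $p$.
\begin{enumerate}
\item The germ $m$ is a denominator of $f$ along $N$ if and only if $F(x,y)=f(x,m(x)y)$ is analytic at the origin. If so, $m$ vanishes on $N\cap S(f)$ near $p$.
\item Suppose that $m=x_1^am_1$ is a denominator, with $m_1$ analytic, and that $p$ lies in the closure of $(N\cap\{x_1=0\})\setminus S(f)$. Then $m_1$ is a denominator.
\item Suppose that $m$ is a denominator and vanishes on a nowhere dense submanifold $D\subset N$ through $p$. Let $\sigma$ be the blowing-up of $X$ along $D$, let $N'$ be the strict transform of $N$, and let $e$ be a local equation of the exceptional divisor on $N'$. Then $(m\circ\sigma)/e$ is a denominator of $f\circ\sigma$ along $N'$ at all points of $N'$ over $p$.
\end{enumerate}
\end{prop}

\begin{proof}
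(1) Necessity is clear. Conversely, $m(x+m(x)\xi)=m(x)v(x,\xi)$ with $v$ analytic and $v(x,0)=1$, so $f(x+m\xi,my)=F(x+m\xi,y/v)$. Where $m\neq0$ we have $f(x,y)=F(x,y/m)$, which gives the last assertion.

(2) Write $F=\sum F_\alpha(x)y^\alpha$, with $|F_\alpha|\le C\rho^{-|\alpha|}$ on a complex polydisc of radius $\rho$. Near a point of $N\cap\{x_1=0\}$ where $f$ is analytic, $F_\alpha=m^{|\alpha|}\partial_y^\alpha f(x,0)/\alpha!$. Hence $F_\alpha$ is divisible by $x_1^{a|\alpha|}$ near that point, and therefore on the whole polydisc. By the Schwarz lemma the quotient is bounded by $C\rho^{-(a+1)|\alpha|}$. So $\sum x_1^{-a|\alpha|}F_\alpha(x)y^\alpha$ converges near the origin. Its sum equals $f(x,m_1(x)y)$ where $|y|<\varepsilon|x_1|^a$, hence near the origin by (B).

(3) In suitable coordinates at a point of $N'$ we have $\sigma(x',y')=(\sigma_N(x'),e(x')y')$, where $\sigma_N$ is the blowing-up of $N$ along $D$. With $m'=(m\circ\sigma_N)/e$ we get $(f\circ\sigma)(x',m'y')=F(\sigma_N(x'),y')$. Now apply (1).
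\end{proof}

\section{Marked ideals and admissible chains.}\label{secmarked}

\subsection{Marked ideals}
Let $E$ be a finite set of smooth closed hypersurfaces of $X$ with simple normal crossings. A submanifold $N$ is \emph{transverse} to $E$ if at each of its points there are coordinates $(x,y)$ in which $N=\{y=0\}$ and the members of $E$ through the point have the form $\{x_h=0\}$. A germ on $N$ is \emph{monomial} if it is a unit times a product of powers of these $x_h$. An ideal is \emph{monomial} if it is locally generated by one such germ.

A \emph{marked ideal of dimension $d$} on an open set $U\subset X$ is a triple $\I=(N,I,b)$. Here $N$ is a closed $d$-dimensional submanifold of $U$ transverse to $E$, $I$ is a coherent ideal on $N$, and $b\ge1$ is an integer. Its \emph{support} is $\{p\in N:\ord_pI\ge b\}$. There are four kinds of \emph{test transformations}:
\begin{itemize}
\item[(a)] restriction to an open set;
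\item[(b)] a blowing-up $\sigma$ whose center lies in the support and has normal crossings with $E$; then $N$ is replaced by its strict transform, and $I$ by $e^{-b}\sigma^*I$, where $e$ is the exceptional equation;
\item[(c)] the product with $\R$; then everything is pulled back, and $U\times\{0\}$ is added to $E$;
\item[(d)] the blowing-up of the intersection of two members of $E$; then $N$ and $I$ are pulled back.
\end{itemize}
In (b) and (d), the new $E$ consists of the strict transforms of the old members and the exceptional divisor. Two marked ideals on $U$, possibly of different dimensions, are \emph{equivalent} if they have the same support and this remains so after every finite sequence of test transformations.

The \emph{sum} $(N,I,b)+(N,J,c)$ is $(N,I^c+J^b,bc)$. Its support is the intersection of the supports, and its transforms are the sums of the transforms. For $H\in E$ and $p\in H\cap N$, we write $\ord_{H,p}I$ for the largest power of the equation of $H$ that divides $I_p$.

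The following facts are standard; see \cite[\S4]{BM97} and \cite[\S\S3, 4, 6]{BM08}. We recall the proofs, which use real points only.

\begin{prop}\label{standard}
Let $\I=(N,I,b)$ be a marked ideal of dimension $d$.
\begin{enumerate}
\item Let $P\subset N$ be a smooth hypersurface transverse to $E$, with ideal $I_P$. Near each point of $P$, the sum $\I+(N,I_P,1)$ is equivalent to a marked ideal of dimension $d-1$.
\item If $E=\emptyset$ and $\ord_pI=b$, then near $p$ the marked ideal $\I$ is equivalent to one of dimension $d-1$.
\item Let $(\tilde N,\tilde I,\tilde b)$ be equivalent to $\I$ and of the same dimension. Then $\ord_pI/b=\ord_p\tilde I/\tilde b$ at every point $p$ of the support. Moreover $\ord_{H,p}I/b=\ord_{H,p}\tilde I/\tilde b$ for all $H\in E$ and $p\in H\cap N\cap\tilde N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take coordinates $(x,z)$ on $N$ with $P=\{z=0\}$ and $E$ given by some of the $x_h$. Write each of finitely many generators of $I$ as $g=\sum_{j<b}g_j(x)z^j+z^bh(x,z)$. The support of $\I+(N,I_P,1)$ is defined by $z=0$ and $\ord g_j\ge b-j$. Test transformations preserve this form of $g$ along the transform of $P$, and act on $g_j$ as on $(P,(g_j),b-j)$. So the sum of all these marked ideals on $P$ is as required.

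(2) Some derivative $z$ of order $b-1$ of an element of $I_p$ has order $1$ at $p$. Consider vector fields on $N$ tangent to $E$. They lift to vector fields of the same kind under (c) and (d), and also under (b) after multiplication by $e$. Hence every transform of $(N,(z),1)$ lies in the ideal generated by the derivatives of order at most $b-1$, along such fields, of the transform of $I$. It therefore vanishes on the support. So $\I$ is equivalent to $\I+(N,(z),1)$, and (1) applies.

(3) Take the product with a line, with coordinate $t$, and mark the point $(p,0)$. For the first assertion, blow up the marked point $k$ times. For the second, blow up $k$ times the intersection of the transform of $H$ with the newest member of $E$. Each time, move the mark to the strict transform of $\{p\}\times\R$. At the end, the transform of $I$ has order $k(\ord_pI-b)$, respectively $k\ord_{H,p}I$, along $\{t=0\}$.

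Now, as long as the support contains a $d$-dimensional submanifold of the newest divisor through the marked point, blow up this submanifold. It must be the trace of that divisor on the transform of $N$. So the blowing-up divides the ideal by $t^b$, and the mark has a unique lift to the new transform of $N$. This can be done exactly $\lfloor k(\ord_pI/b-1)\rfloor$, respectively $\lfloor k\ord_{H,p}I/b\rfloor$, times. These numbers depend only on $d$ and on the successive supports. Let $k\to\infty$.
\end{proof}

A \emph{system of dimension $d$} on $X$ is a finite family of marked ideals $\I_j=(N_j,I_j,b_j)$ of dimension $d$ on open sets $U_j$, equivalent on the overlaps, such that the union $Z$ of their supports is closed in $X$. This is essentially Villamayor's notion of a general basic object \cite{V}. A blowing-up whose center lies in $Z$ and has normal crossings with $E$ transforms a system into a system.

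\subsection{Chains}
Let $K\subset X$ be compact. A \emph{chain} over $(X,K)$ is a finite succession of the following operations. Each produces a new pair $(X',K')$ and a map $X'\to X$ that sends $K'$ onto $K$.
\begin{itemize}
\item A \emph{shrinking}: $X'$ is an open neighborhood of $K$, and $K'=K$.
\item A \emph{blowing-up} $\sigma$, with $K'=\sigma\inv(K)$.
\item A \emph{cut}: $X'$ is the disjoint union of finitely many open sets $X_i\subset X$, and $K'$ is the disjoint union of compact sets $K_i\subset X_i$ with $\bigcup K_i=K$.
\end{itemize}
We treat two cases at once. In the \emph{local case}, $f$ is subanalytic and arc-analytic, and all three operations are allowed. In the \emph{global case}, $f$ is blow-analytic and cuts are forbidden.

\begin{rem}\label{stable}
In both cases the hypothesis on $f$ passes to its pull-back by a chain. Only the pull-back of a blow-analytic function by a blowing-up $\sigma$ needs comment. Near a compact set, a coherent ideal with nonzero stalks becomes invertible after finitely many blowings-up \cite{H64}, \cite[Theorem 1.10]{BM97}. Given a sequence that makes $f$ analytic, apply this to the pull-back by $\sigma$ of the ideal of its first center. The resulting map lifts through the first blowing-up. Continue in the same way with the remaining centers.
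\end{rem}

Given a system with support $Z$, its \emph{active set} is the compact set
$$W=K\cap Z\cap S(f).$$
A chain is \emph{admissible} for the system if each center lies in $Z\cap S(f)$ and has normal crossings with $E$. Here, as below, we keep the same letters for the current transforms of $Z$, $E$, $f$, and so on. The new active set always lies over the old one. An admissible chain \emph{resolves} the system if the final active set is empty.

\begin{thm}\label{main}
In the local case and in the global case, every system is resolved by an admissible chain.
\end{thm}

The next lemma allows us to work near $W$.

\begin{lem}\label{extend}
Let $U$ be an open neighborhood of $W$. Every admissible chain over $(U,W)$ extends to an admissible chain over $(X,K)$ with the same final active set.
\end{lem}

\begin{proof}
Put $\Sigma=Z\cap S(f)$. This is a closed set with $K\cap\Sigma=W$, and all centers lie over it. We extend the operations one at a time. We maintain the property that the compact set of the small chain is the intersection of the compact set of the large chain with the preimage of $\Sigma$. It is enough to describe one step.

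Shrink $X$ to $U\cup(X\setminus\Sigma)$, so that $\Sigma\subset U$. A center that is closed in $U$ and contained in $\Sigma$ is then closed in $X$, so blowings-up extend. Shrinkings extend in the same way. For a cut given by nonempty compact sets $W_i\subset U_i$, take
$$X_i=U_i\cup(X\setminus\Sigma),\qquad K_i=\{x\in K:\dist(x,W_i)=\dist(x,W)\}.$$
Then $\bigcup K_i=K$ and $K_i\cap\Sigma=W_i$, so $K_i\subset X_i$.
\end{proof}

Thus we may at any moment replace $K$ by $W$, and $X$ by a neighborhood of $W$. If $Z$ is a disjoint union of two closed sets, we may treat them separately in disjoint neighborhoods.

\section{Monomialization by admissible chains.}\label{secmon}

In this section $d\ge1$, and we assume Theorem \ref{main} for all systems of dimension $d-1$. Suppose that a system has, near each active point, a member equivalent to a marked ideal of dimension $d-1$. Then it can be resolved, because finitely many of these marked ideals form a system on a neighborhood of $W$.

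\begin{lem}\label{maxorder}
A system of dimension $d$ can be resolved if $\ord_pI_j=b_j$ whenever $p\in W\cap U_j$.
\end{lem}

\begin{proof}
By Proposition \ref{standard}(2), after shrinking, $X$ is covered by finitely many open sets on each of which some $\I_j$ is equivalent, \emph{relative to the empty divisor}, to a marked ideal $\mathcal C$ of dimension $d-1$. Call the present members of $E$ \emph{old}.

Let $H$ be old, and consider the marked ideals $\I_j+(N_j,I_{H\cap N_j},1)$ relative to $E\setminus\{H\}$. A submanifold of $H$ that has normal crossings with $E\setminus\{H\}$ has normal crossings with $E$. Therefore a test sequence for such a sum is a test sequence for $\I_j$ relative to $E$. After it, the support of the sum is the intersection of the support of $\I_j$ with the strict transform of $H$. So the sums form a system with support $Z\cap H$. By Proposition \ref{standard}(1) it can be resolved. The resolving chain is admissible for the original system, and afterwards the strict transform of $H$ misses $W$.

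Do this in turn for the strict transform of each old member, and then shrink $X$ so that all of them disappear. Now $E$ consists only of the newly created divisors, and the blowings-up performed so far are test transformations relative to the empty divisor. Hence the transforms of the $\mathcal C$ are equivalent to those of the $\I_j$ relative to the present $E$. They have dimension $d-1$, so the system can be resolved.
\end{proof}

\begin{lem}\label{monomialize}
Let $\I=(N,I,b)$ be a marked ideal of dimension $d$ on $X$, and let $J$ be a coherent ideal on $N$ with nonzero stalks. There is a chain admissible for $\I$, with centers nowhere dense in the successive transforms of $N$, after which the pull-back of $J$ is monomial at every active point.
\end{lem}

\begin{proof}
Write $J=M\cdot R$, where $M$ is monomial and $R$ is nowhere divisible by the equation of a member of $E$. Let $c=\max_{p\in W}\ord_pR$. If $c=0$ we are done. Otherwise Lemma \ref{maxorder} applies to $\I+(N,R,c)$. A chain resolving this sum is admissible for $\I$. Its centers lie in the zero sets of the transforms of $R$, so they are nowhere dense in $N$. Afterwards the pull-back of $J$ is a monomial ideal times the transform of $R$, and the latter has order less than $c$ at every active point of $\I$. We conclude by induction on $c$.
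\end{proof}

\begin{prop}\label{denominator}
Let $\I=(N,I,b)$ be a marked ideal of dimension $d$ on $X$, with $N\cap S(f)$ nowhere dense in $N$. There is an admissible chain, with centers nowhere dense in the transforms of $N$, after which $f$ has a monomial denominator along $N$ at every active point.
\end{prop}

\begin{proof}
Denote the initial data by $X_0,N_0,W_0,f_0$, and the map from the current $N$ to $N_0$ by $\tau$. We use only shrinkings, cuts and Lemma \ref{monomialize}. So $\tau$ is always a local isomorphism outside a closed null set, and preimages of null sets are null at every step.

If $d<n$, let $\beta:B\to X_0$ be the blowing-up of $N_0$ and put $P=\beta\inv(N_0)$. If $d=n$, let $B=P=N_0$ and let $\beta$ be the inclusion. There are finitely many composites of local blowings-up $\pi_i:B_i\to B$ and compact sets $L_i\subset B_i$ such that each $f_0\circ\beta\circ\pi_i$ is analytic and $\bigcup\pi_i(L_i)$ is a neighborhood of $\beta\inv(W_0)$. In the local case this is Theorem \ref{bm}. In the global case, by Remark \ref{stable}, we take a single $\pi_1$, composed of global blowings-up of a neighborhood of $\beta\inv(W_0)$.

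We may assume that all centers of the $\pi_i$ have codimension at least $2$. Let $T\subset B$ be the union of their images. Since $\dim P\ge n-1$, the set $T\cap P$ is null in $P$. Over $B\setminus T$, each $\pi_i$ and each of its partial composites is injective and a local isomorphism.

\emph{Step 1. We construct an analytic map $s:N\to P$ with $\beta\circ s=\tau$ and $s\inv(T)$ null.} If $d=n$, take $s=\tau$. Otherwise, by Cartan's Theorem A \cite{C,G}, there are analytic sections $v_1,\dots,v_l$ that generate the normal bundle of $N_0$ near $W_0$. The map $(x,a)\mapsto\sum a_iv_i(x)$ is a submersion onto this bundle, whose projectivization is $P$. By Fubini's theorem we can fix $a$ so that $v=\sum a_iv_i$ satisfies $v(x)\ne0$ and $[v(x)]\notin T$ for almost all $x$. Apply Lemma \ref{monomialize} to the ideal generated by the components of $v$. Near $W$, the section $v\circ\tau$ is then locally a monomial times a nowhere vanishing section. So $[v\circ\tau]$ extends to the required map $s$.

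\emph{Step 2. We lift $s$ through some $\pi_i$.} Fix $i$, and suppose that $s$ has been lifted to a map $s_k:N\to B_{i,k}$ into the $k$-th stage of $\pi_i$. The next operation blows up a center $C$ in an open set $V\subset B_{i,k}$. This set contains the image $L_{i,k}$ of $L_i$.

Suppose first that $s_k(N)\subset V$; in the global case this holds after shrinking. The ideal $s_k^*I_C$ has nonzero stalks, because $s\inv(T)$ is null. After Lemma \ref{monomialize} and a shrinking it is invertible, and $s_k$ lifts to the next stage.

In the local case, make a cut so that on each piece $s_k$ takes its values either in $V$ or in $B_{i,k}\setminus L_{i,k}$. On a piece of the first kind, proceed as above. On a piece of the second kind, injectivity over $B\setminus T$ gives $s\inv(\pi_i(L_i))\subset s\inv(T)$, so this set is null. On such a piece we abandon $i$ and start again with the next index. A piece on which all indices have been abandoned has no active point, since $s$ maps a neighborhood in $N$ of any active point into $\bigcup\pi_i(L_i)$.

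After finitely many steps we therefore have $s=\pi_i\circ\lambda$ on each piece that contains active points, for some $i$ and some analytic map $\lambda$.

\emph{Step 3.} The ideal locally generated by $\Delta=(\det d\pi_i)\circ\lambda$ has nonzero stalks, again because $s\inv(T)$ is null. By Lemma \ref{monomialize} we may assume that $\Delta$ is monomial at each active point. By Lemma \ref{tougeron}, $\Delta^2$ is a denominator of $f_0\circ\beta$ along $s$. Since $\tau\inv(S(f_0))$ is nowhere dense, Lemma \ref{descent} shows that $\Delta^4$ is a denominator of $f_0$ along $\tau$; for $d=n$ this is immediate. By Remark \ref{pull}, $\Delta^4$ is a denominator of $f$ along $N$.
\end{proof}

Proposition \ref{denominator} requires a single manifold $N$, whereas a system provides only local ones. We now show that they can be glued once the ideals are monomial.

\begin{prop}\label{glue}
Given a system of dimension $d$, there is an admissible chain after which the following holds. On a neighborhood of $W$ there is one marked ideal $(N,I,b)$ of dimension $d$, locally equivalent to the members of the system, such that $I$ is zero or monomial on each connected component of $N$.
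\end{prop}

\begin{proof}
By Proposition \ref{standard}(3), the points of $Z$ at which $I_j$ has infinite order form a well-defined subset, which is open and closed in $Z$. Near this subset, $Z$ is a $d$-dimensional manifold and the system is equivalent to $(Z,0,1)$. We may therefore assume that all $I_j$ have nonzero stalks. Replacing the $I_j$ by powers, we may assume that all $b_j$ are equal to one integer $b$.

\emph{Step 1. We make the $I_j$ monomial.} Factor $I_j=M_jR_j$ as in Lemma \ref{monomialize}. By Proposition \ref{standard}(3), the exponents of $M_j$ and $M_k$ agree at the points of $N_j\cap N_k$, and $\ord_pR_j$ is independent of $j$ for $p\in Z$. Let $c$ be the maximum of this order on $W$. Suppose that $c>0$, and put $\J_j=\I_j+(N_j,R_j,c)$.

After a test sequence for $\J_j$, the transforms satisfy $I_j'=M_j'R_j'$, where $M_j'$ is a monomial with integer exponents. At a point $q$, these exponents are determined by the sequence and by the exponents of $M_j$ at the image of $q$. So at a point $q$ of the support of $\I_j'$, the number $\ord_qR_j'=\ord_qI_j'-\ord_qM_j'$ is independent of $j$. Hence the $\J_j$ form a system. Resolving it by Lemma \ref{maxorder} decreases $c$. After finitely many repetitions, each $I_j$ is monomial at every point of $W\cap U_j$.

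\emph{Step 2. We construct $N$.} Let $p\in W\cap U_j$. Choose coordinates $(x,y)$ at $p$ with $N_j=\{y=0\}$ and with $E$ given by some of the $x_h$. Write $I_j=(x^{b\mu})$ and $u=\prod x_h^{\lceil\mu_h\rceil}$. The monomial $u$ is not a unit, since $p\in Z$. We claim that the ideal
$$\mathfrak a_p=(y,u)\subset\mathcal O_{X,p}$$
does not depend on $j$.

Indeed, suppose that $p\in U_k$ and that a germ $g$ vanishes on $N_k$. Along any test sequence, the transforms of $g$ with weight $1$ vanish on the transforms of $N_k$, hence on the common supports. So $\I_j+(N_j,(g|_{N_j}),1)$ is equivalent to $\I_j$ near $p$. By Proposition \ref{standard}(3), $g|_{N_j}$ has order at least $\mu_h$ along each $\{x_h=0\}$. Thus $g\in(y,u)$, and the claim follows by symmetry.

Coherent ideals with the same stalk at a point agree near that point, and $W$ is compact. So the $\mathfrak a_p$ are stalks of a coherent ideal $\mathfrak a$ on a neighborhood of $W$. In the same way, the ideals $(x^{b\mu})\subset\mathcal O_{X,p}$ are stalks of an invertible ideal $\mathcal M$.

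For $p\in W$, let $T_p^E\subset T_pX$ be the subspace tangent to all members of $E$ through $p$. By Theorem A, near $W$ there are generators $h=(h_1,\dots,h_l)$ of $\mathfrak a$, and finitely many analytic vector fields $\theta_\gamma$, tangent to $E$, that span $T_p^E$ at each $p\in W$. Since $du(p)$ vanishes on $T^E_p$, the matrix $A=(\theta_\gamma h_\alpha)_{\alpha,\gamma}$ has rank exactly $n-d$ on $W$. Let $\Pi$ be the spectral projection of $\R^l$ associated with the $n-d$ largest eigenvalues of $AA^{t}$. It is analytic near $W$, and on $W$ it has the same image as $A$. Put
$$N=\{\Pi h=0\}.$$
At $p\in W$ we have $h(p)=0$, so $d(\Pi h)=\Pi\,dh$ maps $T_p^E$ onto the image of $\Pi(p)$. Hence, near $W$, the set $N$ is a $d$-dimensional submanifold transverse to $E$, and it contains $W$. Its $n-d$ local equations lie in $(y,u)$ and have independent differentials on $T^E_p$. They can therefore be taken of the form $\tilde y=y-u\psi$, with $\psi$ analytic.

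Finally we check that $(N,\mathcal M|_N,b)$ is equivalent to $\I_j$ near $p$. After a common test sequence, let $y',\tilde y',u'$ be the transforms of $y,\tilde y,u$ with weight $1$, and let $M'$ be the transform of $x^{b\mu}$ with weight $b$. The two supports are $\{y'=0,\ \ord M'\ge b\}$ and $\{\tilde y'=0,\ \ord M'\ge b\}$. Now $u'$ divides $y'-\tilde y'$, and $M'$ divides $(u')^b$. So the supports coincide.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{global}.}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on the dimension $d$ of the system. If $d=0$, then $W$ is finite and it suffices to blow it up.

Let $d\ge1$. By Proposition \ref{glue} and (A), we may assume that the system is a single marked ideal $(N,I,b)$, that $I$ is zero or monomial, and that either $N\subset S(f)$ or $N\cap S(f)$ is nowhere dense in $N$. If $N\subset S(f)$ and $I=0$, we blow up $N$ and are done.

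In the remaining cases, a \emph{component} means a connected component of the trace on $N$ of a member of $E$. A \emph{stratum of codimension $r$} is a connected component of the intersection of $r$ distinct components; for $r=0$ it is a connected component of $N$. Strata are closed submanifolds that have normal crossings with $E$, and only finitely many meet $W$.

If $N\cap S(f)$ is nowhere dense in $N$, we first apply Proposition \ref{denominator}; the ideal $I$ stays zero or monomial. After shrinking, a fixed power of the reduced equation of $E$ is a denominator at every point of $N$. By (A) and Proposition \ref{embedded}(2), we can delete from it the components not contained in $S(f)$. Writing $x_H$ for a local equation of a component $H$, we obtain integers $\delta_H\ge0$ such that
\begin{equation}\label{delta}
\begin{gathered}
m=\textstyle\prod x_H^{\delta_H}\ \text{ is a denominator at every point of }N,\\
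\delta_H=0\ \text{ if }\ H\not\subset S(f).
\end{gathered}
\end{equation}
By Proposition \ref{embedded}(1), $N\cap S(f)$ is the union of the components with $\delta_H>0$.

From now on we only blow up strata of positive codimension contained in $Z\cap S(f)$. Each time, we replace $m$ by $(m\circ\sigma)/e$, and then delete the components not contained in $S(f)$. By Proposition \ref{embedded}(2) and (3), this preserves \eqref{delta}.

\smallskip
\emph{The case $I=0$.} If $W\neq\emptyset$, some component $H$ with $\delta_H>0$ meets $W$. Blowing it up does not change $N$ and lowers $\delta_H$. So the sum of the $\delta_H$ over the components meeting $W$ decreases, and after finitely many steps $W=\emptyset$.

\smallskip
\emph{The monomial case.} Write $I=(\prod x_H^{b\mu_H})$, with $\mu_H\in\frac1b\mathbb Z_{\ge0}$. The \emph{weight} $\mu(D)$ of a stratum $D$ is the sum of the $\mu_H$ over the components $H\supset D$. The support $Z$ is the union of the strata of weight at least $1$. Blowing up such a stratum $D$ creates a component of weight $\mu(D)-1$.

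We order strata as in the usual monomial algorithm; cf.\ \cite[Ch.~3]{Ko}. Suppose $W\ne\emptyset$. Let $r\ge1$ be the least codimension of a stratum of weight at least $1$ that meets $W$. Let $w$ be the largest weight of a stratum of codimension $r$ that meets $W$. Thus:
\begin{itemize}
\item[$(*)$] a stratum meeting $W$ has weight less than $1$ if its codimension is less than $r$, and weight at most $w$ if its codimension is $r$.
\end{itemize}
Keep $r$ and $w$ fixed. Call a stratum \emph{critical} if it meets $W$ and has codimension $r$ and weight $w$. Call a stratum $D\subset Z\cap S(f)$ \emph{good} if $\mu_H>\mu(D)-1$ for at least $r$ components $H\supset D$.

\smallskip
\emph{Claim. Blowing up a good stratum $D$ preserves $(*)$, and every critical stratum afterwards is the strict transform of a critical stratum.}

A stratum not contained in the new component is the strict transform of an old stratum with the same weight and codimension. So consider a stratum $D'$ of codimension $j\le r$ contained in the new component, and suppose that it contains an active point $p'$. The image $p$ of $p'$ lies in $W\cap D$. The other components containing $D'$ are strict transforms of $j-1$ components through $p$. Since $D$ is good and $j-1<r$, there is a component $H\supset D$, different from these, with $\mu_H>\mu(D)-1$. The stratum through $p$ cut out by $H$ and these $j-1$ components has codimension $j$, and its weight is strictly greater than $\mu(D')$. By $(*)$, we get $\mu(D')<1$ if $j<r$, and $\mu(D')<w$ if $j=r$. This proves the Claim.

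\smallskip
Every stratum $D\subset Z\cap S(f)$ of codimension $r$ that meets $W$ is good. Indeed, $(*)$ gives $\mu(D)-\mu_H<1$ for each of the $r$ components $H\supset D$.

Now let $C$ be a critical stratum, contained in the components $H_1,\dots,H_r$. We show that it can be eliminated by blowing up good strata. If $C\subset S(f)$, then $C$ is good and we blow it up. This always applies when $N\subset S(f)$, an inclusion that passes to strict transforms.

Suppose that $C\not\subset S(f)$, so that \eqref{delta} is in force. Then $\delta_{H_1}=\dots=\delta_{H_r}=0$, and $m|_C$ is not identically zero. Choose $p\in C\cap W$ and a component $H_0\ni p$ with $\delta_{H_0}>0$. For $1\le i\le r$, let $D_i$ be the stratum through $p$ cut out by the components $H_0,\dots,H_r$ other than $H_i$. We choose a center $D$ as follows.
\begin{itemize}
\item If $\mu(D_i)\ge1$ for some $i$, take $D=D_i$. It lies in $Z\cap S(f)$, meets $W$ and has codimension $r$, so it is good.
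\item Otherwise, take for $D$ the stratum through $p$ cut out by $H_0,\dots,H_r$. It lies in $C\cap H_0\subset Z\cap S(f)$. It is good, because $\mu(D)-\mu_{H_i}=\mu(D_i)<1$ for $1\le i\le r$.
\end{itemize}
In both cases $D\cap C$ is a smooth hypersurface of $C$ passing through $p$. Blowing up $D$ therefore maps the strict transform of $C$ isomorphically onto $C$. Under this identification the active set in $C$ does not grow, and $m|_C$ is divided by at least the equation of $D\cap C$. Consider the sum of the multiplicities of $m|_C$ along those of its zero hypersurfaces that meet $W$. This nonnegative integer has strictly decreased. Hence, after finitely many repetitions, the strict transform of $C$ misses $W$.

By the Claim, we can eliminate all critical strata in this way, one after another. Then either $W=\emptyset$, or $r$ increases, or $r$ is unchanged and $w$ decreases. Since $r\le d$, $w\ge1$ and $w\in\frac1b\mathbb Z$, the process ends with $W=\emptyset$.
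\end{proof}

\begin{proof}[Proof of Theorems \ref{local} and \ref{global}]
Let $K\subset X$ be compact. Apply Theorem \ref{main} to the marked ideal $(X,0,1)$ with $E=\emptyset$. Its support is the whole manifold at every stage. We obtain a chain $\pi:(X',K')\to(X,K)$ whose blowings-up are $f$-admissible and such that, after a final shrinking, $f\circ\pi$ is analytic.

In the local case, $X'$ is a finite disjoint union of pieces, each of which maps to $X$ by a composite of local blowings-up, and $\pi(K')=K$. Choose a locally finite family of open sets $V_a\subset X$ and compact sets $K_a\subset V_a$ that cover $X$. Applying the above to each pair $(V_a,K_a)$ proves Theorem \ref{local}.

In the global case there are no cuts. Since blowings-up are proper, all shrinkings can be replaced by a single initial shrinking to a neighborhood $U$ of $K$. If $S(f)$ is compact, take $K=S(f)$. The centers are then closed and lie over $K$, so they are compact, and the sequence extends from $U$ to $X$. This proves Theorem \ref{global}.
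\end{proof}

\begin{proof}[Proof of Corollary \ref{loci}]
Assume (1), and take $\pi$ from Theorem \ref{global} with $U=X$. Its centers have codimension at least $2$ and lie over $S$. At a point outside the exceptional divisor, $\pi$ is a local isomorphism, so $f$ is analytic at the image of that point. Hence the exceptional divisor equals $\pi\inv(S)$, which gives (2).

Assume (2). Let $g$ be an analytic function on $X'$ with zero set $\pi\inv(S)$, for instance the squared norm, in an analytic metric, of the canonical section of the line bundle of this divisor. Let $(z_1,\dots,z_l)$ be an analytic embedding of $X'$ in $\R^l$ \cite{G}. For $k\ge0$, the function $gz_i^k$ equals $f_{ik}\circ\pi$, where $f_{ik}$ is blow-analytic on $X$ and analytic outside $S$. The zero set of $f_{i0}$ is $S$, which proves the last assertion of the corollary.

Suppose that all $f_{ik}$ are analytic at some $p\in S$. From $f_{i1}^k=f_{i0}^{k-1}f_{ik}$, for all $k\geq1$, and unique factorization, we see that $f_{i0}$ divides $f_{i1}$ at $p$. So each $z_i$ is the pull-back of an analytic germ at $p$, and $\pi\inv(p)$ is a single point. This is impossible, because $p$ lies in the image of a center of codimension at least $2$. Hence $S=\bigcup S(f_{ik})$.

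The compact subanalytic set $S$ is a finite union of connected analytic submanifolds. By Baire's theorem and (A), each of them lies in a single $S(f_{ik})$. So finitely many $f_{ik}$ suffice; let $V$ be their linear span. For each $p\in S$, the elements of $V$ that are analytic at $p$ form a proper subspace. Choose $f\in V$ outside these subspaces for all $p$ in a countable dense subset of $S$. Then $S(f)=S$.
\end{proof}

\end{document}
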